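\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dvg}{\operatorname{div}}

\title[Mixing by an Ornstein--Uhlenbeck flow]{A short proof of quantitative mixing by an Ornstein--Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pappalettera's mixing estimate for a passive scalar advected by an Ornstein--Uhlenbeck velocity field. Two integrations by parts replace the time discretization. The estimate is uniform in the molecular diffusivity, has explicit exponents, and needs no smallness of the correlation time. We also determine, by a bound and a counterexample, in what sense the constants depend on the spatial structure of the flow.
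\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^d=\R^d/2\pi\Z^d$, $d\ge3$, consider a passive scalar governed by
\begin{equation}\label{eq:T}
\partial_tT+\uu^\alpha\cdot\nabla T=\kappa\Delta T\quad\text{in }[0,1]\times\T^d,
\qquad
\uu^\alpha(t,x)=\sum_{j\in J}\uu_j(x)\,\eta^j_t,
\end{equation}
with diffusivity $\kappa\in[0,1]$ and a deterministic, zero-mean datum $T_0\in L^2$. Here $\{\uu_j\}_{j\in J}$ is a finite family of smooth divergence-free fields. The $\eta^j$ are independent stationary Ornstein--Uhlenbeck processes with covariance $\frac\alpha2e^{-\alpha|t-r|}$, where $\alpha>1$. The question is how close $T$ stays, in a weak norm, to the solution of the deterministic problem
\begin{equation}\label{eq:Tbar}
\partial_t\bar T=A\bar T,\quad \bar T_0=T_0,
\qquad
A=\kappa\Delta+\mathcal L,\quad
\mathcal L=\frac12\sum_{j\in J}(\uu_j\cdot\nabla)^2 .
\end{equation}

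For velocities that are white in time, such a limit was found by Galeati \cite{Ga} and quantified by Flandoli, Galeati and Luo \cite{FGL1,FGL2}. Pappalettera \cite{Pa} treated the Ornstein--Uhlenbeck case. His estimate involves two parameters:
\begin{align}
\epsilon^2&=\sup\Big\{\sum_j\langle\uu_j,\vv\rangle^2:\ \|\vv\|_{L^2(\T^d,\R^d)}=1\Big\},\label{eq:eps}\\
\mu&=\max\Big\{1,\ |J|\sum_j\|\uu_j\|_{H^{d/2-\gamma}},\ |J|\sum_j\|\uu_j\|_{L^\infty},\ \|\mathcal L\|_{H^2\to L^2}^{1/2}\Big\},\label{eq:mu}
\end{align}
where $\gamma\in(0,(d-2)/6)$. To keep track of constants we use a third one. Fix any $\beta>d/2+1$, and let $\Lambda\ge1$ be the least number such that
\begin{equation}\label{eq:Lambda}
\max\big\{\|e^{tA}\phi\|_{H^\beta},\ t\|Ae^{tA}\phi\|_{H^\beta}\big\}\le\Lambda\|\phi\|_{H^{\beta+2}}
\end{equation}
for all $t,\kappa\in[0,1]$ and all smooth $\phi$ with zero mean. It is finite for every family $\{\uu_j\}$, and it equals $1$ whenever the matrix $a(x)=\sum_j\uu_j(x)\otimes\uu_j(x)$ is constant (Lemma~\ref{lem:semigroup}). The latter case includes all spatially homogeneous flows.

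\begin{theorem}[Quantitative mixing]\label{thm:main}
Let $d\ge3$, $\gamma\in(0,(d-2)/6)$, $s>0$ and $\sigma=\min\{\gamma,1\}$. Choose
\[
0<\varsigma\le\min\Big\{1,\frac s{\beta+2}\Big\},\qquad
\theta=\frac{\sigma\varsigma}{10},\qquad\varkappa=\frac\sigma4 .
\]
Then, for every zero-mean $T_0\in L^2$, every $\kappa\in[0,1]$ and every $\alpha>1$,
\begin{equation}\label{eq:main}
\EE\,\|T-\bar T\|_{C^\theta([0,1],H^{-s})}
\le C\,\|T_0\|_{L^2}\Big(\epsilon+\frac{\mu^{2+\gamma}}{\alpha^\varkappa}\Big)^\varsigma
\end{equation}
with $C=8(K\Lambda)^\varsigma$, where $K\ge1$ depends only on $d,\gamma,\beta$. In particular, \eqref{eq:main} holds with the absolute constant $C=16$ for
$\varsigma=\min\{s/(\beta+2),\,1/\log_2(2K\Lambda)\}$.
\end{theorem}

Theorem 1.1 of \cite{Pa} states, for given fields $\uu_j$, that there exist $\theta,\varkappa,\varsigma>0$ for which \eqref{eq:main} holds at large $\alpha$, with $C$ independent of $T_0,\kappa,s,\theta,\varkappa,\varsigma,\alpha,\epsilon,\mu$. This is the last assertion above, which does not even need $\alpha$ to be large. The dissipation estimate \cite[Theorem 1.2]{Pa} is derived there from the case $s=1$, and that derivation applies unchanged.

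One could also read \cite{Pa} as claiming that neither $C$ nor the exponents depend on the fields. Theorem~\ref{thm:main} gives this on every class of families with bounded $\Lambda$, in particular for constant $a$. We do not prove it for all families, because it is false.

\begin{theorem}[Dependence on the fields]\label{thm:example}
Let $d\ge3$ and $\kappa=0$. There are constants $c,\alpha_0>0$, a smooth zero-mean $T_0$ with $\|T_0\|_{L^2}=1$, and a sequence of families $\{\uu_j\}$ with $\epsilon\to0$, such that for each of these families
\[
\EE\,\|T_1-\bar T_1\|_{H^{-s}}\ge c\qquad\text{for all }\alpha\ge\alpha_0,\ s>0.
\]
Hence $C$ and $\varsigma$ in \eqref{eq:main} cannot both be independent of the family, however large $\alpha$ is taken.
\end{theorem}

The proof in \cite{Pa} has this dependence too, in the implicit constant of its Lemma~4.2. That lemma rests on bounds $\|e^{tA}\|\le M$ and $t\|Ae^{tA}\|\le M$ for operators on $H^{-\beta}$, and by duality these imply \eqref{eq:Lambda} with $M$ in place of $\Lambda$.

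Let us compare the two proofs. We keep the plan of \cite{Pa}: estimate the residual
\begin{equation}\label{eq:f}
f_t=T_t-T_0-\int_0^tAT_\tau\,d\tau,
\end{equation}
pass from $f$ to $T-\bar T$, and interpolate. The difficulty lies in the first step. In \cite{Pa} it is handled on a time mesh tuned to $\alpha$, with seven error terms, a discrete martingale argument and maximal inequalities for $\eta^j$. Liu and Luo \cite{LL} adapt this scheme to the two-dimensional Navier--Stokes equations. Here $f$ is given by an exact identity with three terms, and the noise enters the estimates only through its moments at a fixed time.

The idea behind this identity is classical. Our two integrations by parts are the first and second correctors of the perturbed test function method of Papanicolaou, Stroock and Varadhan \cite{PSV}. That method is used for limit theorems in fluid dynamics in \cite{DP,DHM}; see also \cite{DH} for a deterministic limit under Ornstein--Uhlenbeck advection. Applied directly, the second corrector would cost more derivatives of $\uu_j$ than $\mu$ controls. We avoid this by estimating a time average of $T$ in $H^{-1}$ and in $L^2$, and interpolating before any further derivative is applied. The bound on the martingale by $\epsilon$ is as in \cite{FGL1,Pa}. Lemma~\ref{lem:transfer} is an elementary variant of \cite[Theorem 1]{GLT}, and we prove it in full.

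\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the setting and lists the textbook facts that we use. Section~\ref{sec:est} contains four operator bounds and the statement of the key estimate on $f$, Proposition~\ref{prop:f}. Both theorems are proved in Section~\ref{sec:main}, and the proposition in Section~\ref{sec:proof}. No result of \cite{Pa} is used. The proof of Theorem~\ref{thm:main} is independent of Section~\ref{ssec:example}.

\section{Notation and preliminaries}\label{sec:prelim}

Constants implicit in $\lesssim$ depend only on $d,\gamma,\beta$, and those in $\lesssim_p$ also on $p$. They never depend on the family $\{\uu_j\}$. By linearity we assume throughout that $\|T_0\|_{L^2}=1$.

\subsection{Function spaces}
Let $e_n=(2\pi)^{-d/2}e^{in\cdot x}$. For $q\in\R$ put $\|g\|_{H^q}^2=\sum_{n\ne0}|n|^{2q}|\hat g_n|^2$, and let $H^q$ be the space of zero-mean distributions for which this is finite. These norms increase with $q$. By H\"older's inequality,
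\begin{equation}\label{eq:interp}
\|g\|_{H^{-\lambda q}}\le\|g\|_{L^2}^{1-\lambda}\|g\|_{H^{-q}}^\lambda,\qquad\lambda\in[0,1].
\end{equation}
For functions and vector fields of arbitrary mean set $\|g\|_X=\|g\|_{H^{1+\sigma}}+\|g\|_{L^\infty}$. We use the standard algebra property (see \cite[Corollary 2.86]{BCD}, which transfers to the torus by a cutoff):
\begin{equation}\label{eq:algebra}
\|g_1g_2\|_X\lesssim\|g_1\|_X\|g_2\|_X .
\end{equation}
Write $m_j=\|\uu_j\|_X$. Since $1+\sigma<d/2-\gamma$ and $\beta-1>d/2$, definition \eqref{eq:mu} and Sobolev embedding give
\begin{equation}\label{eq:m}
\sum_jm_j\le2\mu,\qquad\|\nabla\phi\|_X\lesssim\|\phi\|_{H^\beta}.
\end{equation}

For a path $g$ in $H^q$ we write $[g]_{\theta,q}=\sup_{r\ne t}\|g_t-g_r\|_{H^q}/|t-r|^\theta$. If $g_0=0$, its norm in $C^\theta([0,1],H^q)$ is at most $2[g]_{\theta,q}$. For a random element $G$ of $H^q$ we write $\|G\|_{p,q}=(\EE\|G\|_{H^q}^p)^{1/p}$.

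\subsection{The noise}
There are independent Brownian motions $W^j$, on a filtered probability space to which the $\eta^j$ are adapted, such that $d\eta^j=-\alpha\eta^jdt+\alpha\,dW^j$. The centred products
\[
\xi^{jk}=\alpha^{-1}\eta^j\eta^k-\tfrac12\delta_{jk}
\]
solve an equation of the same type. Indeed, It\^o's formula gives
\begin{equation}\label{eq:xi}
d\xi^{jk}=-2\alpha\,\xi^{jk}dt+\eta^jdW^k+\eta^kdW^j .
\end{equation}
As $\eta^j_t$ is a centred Gaussian variable of variance $\alpha/2$,
\begin{equation}\label{eq:moments}
\|\eta^j_t\|_{L^p(\Omega)}\lesssim_p\sqrt\alpha,\qquad\|\xi^{jk}_t\|_{L^p(\Omega)}\lesssim_p1 .
\end{equation}

We need two standard inequalities, both for $p\ge2$. The first is the Burkholder--Davis--Gundy inequality in a Hilbert space \cite[Chapter 4]{DPZ}: for progressively measurable $G^j$,
\begin{equation}\label{eq:BDG}
\Big\|\sum_j\int_r^tG^j\,dW^j\Big\|_{p,q}\lesssim_p|t-r|^{1/2}\sup_\tau\Big\|\Big(\sum_j\|G^j_\tau\|_{H^q}^2\Big)^{1/2}\Big\|_{L^p(\Omega)} .
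\end{equation}
The second is Kolmogorov's criterion \cite[Appendix A]{FV}. If a continuous process satisfies $\|g_t-g_r\|_{p,q}\le M|t-r|^b$ on $[0,1]$ and $0<b'<b-1/p$, then $\EE[g]_{b',q}\le c(p,b,b')M$.

\subsection{The two equations}
Put $B_j=\uu_j\cdot\nabla=\dvg(\uu_j\,\cdot\,)$. This operator is antisymmetric, and its range consists of zero-mean distributions.

Equation \eqref{eq:T} is solved path by path: by the linear parabolic theory if $\kappa>0$, and by characteristics if $\kappa=0$. The solution is adapted, belongs to $C([0,1],L^2)$, and is absolutely continuous in $H^{-1}$ with
\begin{equation}\label{eq:Tdot}
\dot T=\kappa\Delta T-\sum_k\eta^kB_kT .
\end{equation}
The energy balance $\|T_t\|_{L^2}^2+2\kappa\int_0^t\|T\|_{H^1}^2d\tau=1$, whose integral term is absent if $\kappa=0$, gives almost surely
\begin{equation}\label{eq:energy}
\sup_t\|T_t\|_{L^2}\le1,\qquad\int_0^1\|\kappa\Delta T\|_{H^{-1}}^2\,d\tau\le1 .
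\end{equation}

The operator $A$ may be degenerate. We therefore recall the classical energy estimate for \eqref{eq:Tbar} (cf.\ \cite{OR}) with its proof.

\begin{lemma}\label{lem:semigroup}
Equation \eqref{eq:Tbar} defines a strongly continuous contraction semigroup $e^{tA}$ on $L^2$, and smooth data give smooth solutions. Moreover $\Lambda<\infty$, and $\Lambda=1$ if $a(x)$ is constant.
\end{lemma}

\begin{proof}
Let $\ell\ge0$ be an integer and $G=(-\Delta)^\ell$. For smooth $\psi$, antisymmetry gives
\[
\langle B_j^2\psi,G\psi\rangle=\tfrac12\langle[B_j,[B_j,G]]\psi,\psi\rangle-\|B_j\psi\|_{H^\ell}^2 .
\]
The double commutator is a differential operator of order at most $2\ell$, and it vanishes if $\ell=0$. Hence $\langle A\psi,\psi\rangle_{H^\ell}\le c_\ell\|\psi\|_{H^\ell}^2$, with $c_\ell$ independent of $\kappa$ and $c_0=0$. Smooth solutions thus satisfy $\|e^{tA}\phi\|_{H^\ell}\le e^{c_\ell t}\|\phi\|_{H^\ell}$. They exist for $\kappa>0$, and these bounds yield one for $\kappa=0$ by compactness. The case $\ell=0$ gives uniqueness and the extension to $L^2$.

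By interpolation, $e^{tA}$ is bounded on $H^\beta$ uniformly in $t,\kappa\in[0,1]$. Since $Ae^{tA}\phi=e^{tA}A\phi$, it follows that $\Lambda<\infty$. If $a$ is constant, then $A=\kappa\Delta+\frac12\dvg(a\nabla)$ is a nonpositive Fourier multiplier. In that case $\Lambda=1$, because $e^{-x}\le1$ and $xe^{-x}\le1$ for $x\ge0$.
\end{proof}

\section{The main estimates}\label{sec:est}

The parameters $\epsilon$ and $\mu$ enter the proof only through \eqref{eq:m} and the next lemma.

\begin{lemma}\label{lem:B}
For $j,k\in J$ and zero-mean $g$,
\begin{align}
\|B_jg\|_{H^{-1}}&\le m_j\|g\|_{L^2},\label{eq:B1}\\
\|B_jg\|_{H^{-\beta}}&\lesssim m_j\|g\|_{H^{-1}},\label{eq:B2}\\
\|B_jB_kg\|_{H^{-\beta}}&\lesssim m_jm_k\|g\|_{H^{-\sigma}},\label{eq:B3}\\
\sum_j\|B_jg\|_{H^{-\beta}}^2&\lesssim\epsilon^2\|g\|_{L^2}^2 .\label{eq:B4}
\end{align}
\end{lemma}

\begin{proof}
The first three bounds are dual to $\|B_j\phi\|_{L^2}\le m_j\|\phi\|_{H^1}$ and to
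\[
\|B_j\phi\|_{H^1}\le\|B_j\phi\|_X\lesssim m_j\|\phi\|_{H^\beta},\qquad
\|B_kB_j\phi\|_{H^\sigma}\le\|\uu_kB_j\phi\|_X\lesssim m_jm_k\|\phi\|_{H^\beta},
\]
which follow from \eqref{eq:algebra} and \eqref{eq:m}. For the last one, apply \eqref{eq:eps} to the real and imaginary parts of $g\nabla e_n$:
\[
\sum_j\|B_jg\|_{H^{-\beta}}^2=\sum_{n\ne0}|n|^{-2\beta}\sum_j|\langle\uu_j,g\nabla e_n\rangle|^2
\le\epsilon^2\|g\|_{L^2}^2\sum_{n\ne0}|n|^{2-2\beta}.
\]
The series converges because $\beta>d/2+1$.
\end{proof}

From now on we abbreviate $\rho=\epsilon+\mu^{2+\gamma}\alpha^{-\sigma/4}$. The following bound on the residual \eqref{eq:f} is proved in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:f}
For all $p\ge2$ and $r,t\in[0,1]$,
\[
\|f_t-f_r\|_{p,-\beta}\lesssim_p\rho\,|t-r|^{\sigma/4}.
\]
\end{proposition}

\section{Quantitative mixing and its dependence on the fields}\label{sec:main}

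\subsection{From the residual to the solution}
This step is deterministic, and it is the only place where $\Lambda$ appears.

\begin{lemma}\label{lem:transfer}
Let $w\in C([0,1],L^2)$ with $w_0=0$, and let $g_t=w_t-\int_0^tAw_\tau\,d\tau$. For $\vartheta\in(0,1/2]$,
\[
[w]_{\vartheta,-\beta-2}\le(1+2/\vartheta)\,\Lambda\,[g]_{2\vartheta,-\beta}.
\]
\end{lemma}

\begin{proof}
Fix a smooth zero-mean $\phi$ and $t\in[0,1]$, and put $\psi_\tau=e^{(t-\tau)A}\phi$. Since $A$ is symmetric and $\frac d{d\tau}(w-g)=Aw$, we have $\frac d{d\tau}\langle\psi,w-g\rangle=\langle A\psi,g\rangle$. Integrating over $[0,t]$,
\[
\langle\phi,w_t\rangle=\langle\phi,g_t\rangle+\int_0^t\langle Ae^{\tau A}\phi,g_{t-\tau}\rangle\,d\tau .
\]
Extend $g$ by zero to negative times. This preserves $M=[g]_{2\vartheta,-\beta}$ and lets us integrate up to $1$. As $\int_0^1Ae^{\tau A}\phi\,d\tau=e^A\phi-\phi$, we obtain
\[
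\langle\phi,w_t\rangle=\langle e^A\phi,g_t\rangle+\int_0^1\langle Ae^{\tau A}\phi,g_{t-\tau}-g_t\rangle\,d\tau .
\]
Subtract the same formula at time $r$, and set $h=|t-r|$. Grouping the four terms in the two possible ways gives
\[
\|g_{t-\tau}-g_t-g_{r-\tau}+g_r\|_{H^{-\beta}}\le2M\min\{\tau,h\}^{2\vartheta}\le2M\tau^\vartheta h^\vartheta .
\]
Hence, by \eqref{eq:Lambda},
\[
|\langle\phi,w_t-w_r\rangle|\le\Lambda M\|\phi\|_{H^{\beta+2}}\Big(h^{2\vartheta}+2h^\vartheta\int_0^1\tau^{\vartheta-1}d\tau\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\vartheta=\sigma/10$. Proposition~\ref{prop:f} with $p=40/\sigma$ and Kolmogorov's criterion give $\EE[f]_{2\vartheta,-\beta}\lesssim\rho$. The difference $w=T-\bar T$ satisfies $w_t-\int_0^tAw_\tau\,d\tau=f_t$. So Lemma~\ref{lem:transfer} yields
\[
\EE[w]_{\vartheta,-\beta-2}\le K\Lambda\rho,\qquad K=K(d,\gamma,\beta)\ge1 .
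\]
Now $\|w_t-w_r\|_{L^2}\le4$ and $s\ge\varsigma(\beta+2)$, so \eqref{eq:interp} gives
$[w]_{\varsigma\vartheta,-s}\le4\,[w]_{\vartheta,-\beta-2}^\varsigma$. Since $\theta=\varsigma\vartheta$ and $w_0=0$, Jensen's inequality implies
\[
\EE\|w\|_{C^\theta([0,1],H^{-s})}\le8(K\Lambda\rho)^\varsigma ,
\]
which is \eqref{eq:main}. Finally, $(K\Lambda)^\varsigma\le2$ when $\varsigma\le1/\log_2(2K\Lambda)$. \qed

\subsection{Proof of Theorem \ref{thm:example}}\label{ssec:example}
We let a weak shear displace a fine pattern of strong ones. Denote by $\ee_1,\ee_2$ the first two coordinate vectors. For $N\ge1$ take $J=\{-N,\dots,N\}$, $\uu_0=N^{-1}\sin(x_3)\,\ee_1$, and for $1\le j\le N$
\[
\uu_j=N^{-1/2}\cos(Nx_1)\cos(jx_3)\,\ee_2,\qquad
\uu_{-j}=N^{-1/2}\cos(Nx_1)\sin(jx_3)\,\ee_2 .
\]
These fields are divergence-free and pairwise orthogonal in $L^2$. Therefore $\epsilon=\max_j\|\uu_j\|_{L^2}\le(2\pi)^{d/2}N^{-1/2}$. Let $T_0=\sqrt2\,(2\pi)^{-d/2}\cos x_2$.

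Put $V_t=\int_0^t\eta^0d\tau$. The characteristic starting from $x$ has constant third coordinate, and its first coordinate is $x_1+N^{-1}V_t\sin x_3$. By time $1$ its second coordinate has increased by
\[
\Theta(x)=\int_0^1\cos(Nx_1+V_t\sin x_3)\,\zeta_t\,dt,\qquad
\zeta=\frac1{\sqrt N}\sum_{j=1}^N\big(\cos(jx_3)\eta^j+\sin(jx_3)\eta^{-j}\big).
\]
The flow preserves volume and $\Theta$ does not depend on $x_2$, so
\[
\langle T_0,T_1\rangle=(2\pi)^{-d}\int_{\T^d}\cos\Theta(x)\,dx .
\]
For each $x$, the process $\zeta$ is an independent copy of $\eta^0$. Thus $\Theta(x)$ is a centred Gaussian variable conditionally on $\eta^0$, and $\EE[\langle T_0,T_1\rangle\mid\eta^0]=F_\alpha(V)$, where
\begin{align*}
F_\alpha(v)&=\frac1{4\pi^2}\int_{\T^2}\exp\Big(-\frac12Q_\alpha\big(\cos(y+v\sin z)\big)\Big)\,dy\,dz,\\
Q_\alpha(g)&=\int_0^1\!\!\int_0^1\frac\alpha2e^{-\alpha|t-r|}g_tg_r\,dt\,dr .
\end{align*}
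Note that $F_\alpha$ does not depend on $N$.

Define $F_\infty$ in the same way from $Q_\infty(g)=\|g\|_{L^2(0,1)}^2$. The kernel of $Q_\alpha$ is a positive definite approximate identity of mass one. Hence the $F_\alpha$ are $1$-Lipschitz on $L^2(0,1)$ and converge pointwise to $F_\infty$. Also $V_t-W^0_t=-\alpha^{-1}(\eta^0_t-\eta^0_0)$, which tends to zero in $L^2(\Omega\times[0,1])$. It follows that $F_\alpha(V)\to F_\infty(W^0)$ in $L^1(\Omega)$ as $\alpha\to\infty$.

The continuous functional $F_\infty$ is not constant on paths starting from $0$. Indeed, $F_\infty(0)>e^{-1/4}$ by strict convexity, whereas $F_\infty(v)\to e^{-1/4}$ for $v_t=nt$, $n\to\infty$. Since Wiener measure has full support,
\[
2c\coloneqq\min_{b\in\R}\EE|F_\infty(W^0)-b|>0 .
\]
Choose $\alpha_0$ such that $\EE|F_\alpha(V)-F_\infty(W^0)|\le c$ for $\alpha\ge\alpha_0$. The number $b=\langle T_0,\bar T_1\rangle$ is deterministic and $\|T_0\|_{H^s}=1$. Therefore, for every $N$ and $\alpha\ge\alpha_0$,
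\[
\EE\|T_1-\bar T_1\|_{H^{-s}}\ge\EE|\langle T_0,T_1\rangle-b|\ge\EE|F_\alpha(V)-b|\ge c .
\]
If $C$ and $\varsigma$ did not depend on $N$, letting first $\alpha\to\infty$ and then $N\to\infty$ in \eqref{eq:main} would contradict this bound. \qed

\section{Proof of Proposition \ref{prop:f}}\label{sec:proof}

Fix $p\ge2$ and $0\le r<t\le1$, and put $h=t-r$. All integrals in this section are over $[r,t]$.

\subsection{An exact decomposition}
Let $\zeta$ be a real process with $d\zeta=-\lambda\zeta\,d\tau+dM$, where $M$ is a continuous martingale. Since $T$ is absolutely continuous in $H^{-1}$, the product rule, applied to each Fourier coefficient of $\zeta T$, gives
\begin{equation}\label{eq:ibp}
\lambda\int\zeta T\,d\tau=\int T\,dM-\zeta T\Big|_r^t+\int\zeta\dot T\,d\tau\qquad\text{in }H^{-1}.
\end{equation}
Define
\[
Y^j=\frac1\alpha\Big(\eta^jT\Big|_r^t-\int\eta^j\kappa\Delta T\,d\tau\Big),\qquad
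Z^{jk}=\int\xi^{jk}T\,d\tau .
\]
Apply \eqref{eq:ibp} with $\zeta=\eta^j$, $\lambda=\alpha$ and $M=\alpha W^j$. Substituting \eqref{eq:Tdot} and $\alpha^{-1}\eta^j\eta^k=\frac12\delta_{jk}+\xi^{jk}$, we find
\[
\int\Big(\eta^jT+\frac12B_jT\Big)d\tau=\int T\,dW^j-Y^j-\sum_kB_kZ^{jk}.
\]
On the other hand, \eqref{eq:f} and \eqref{eq:Tdot} show that
\begin{equation}\label{eq:direct}
f_t-f_r=-\sum_jB_j\int\Big(\eta^jT+\frac12B_jT\Big)d\tau .
\end{equation}
Combining the two formulas,
\begin{equation}\label{eq:identity}
f_t-f_r=-\sum_j\int B_jT\,dW^j+\sum_jB_jY^j+\sum_{j,k}B_jB_kZ^{jk}.
\end{equation}

\subsection{Bounds on $Y^j$ and $Z^{jk}$}
For any real process $\zeta$, the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:visc}
\Big\|\int\zeta\,\kappa\Delta T\,d\tau\Big\|_{p,-1}\le\Big\|\Big(\int\zeta^2d\tau\Big)^{1/2}\Big\|_{L^p(\Omega)}\le\sup_\tau\|\zeta_\tau\|_{L^p(\Omega)} .
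\end{equation}
Together with \eqref{eq:moments} and $\|T\|_{L^2}\le1$, this yields
\begin{equation}\label{eq:Y}
\|Y^j\|_{p,-1}\lesssim_p\alpha^{-1/2}.
\end{equation}

For $Z^{jk}$ we use \eqref{eq:ibp} a second time, now with \eqref{eq:xi}:
\begin{align*}
2\alpha Z^{jk}={}&\int T\,(\eta^jdW^k+\eta^kdW^j)-\xi^{jk}T\Big|_r^t\\
&+\int\xi^{jk}\kappa\Delta T\,d\tau-\sum_l\int\xi^{jk}\eta^lB_lT\,d\tau .
\end{align*}
We estimate the four terms in $\|\cdot\|_{p,-1}$, using \eqref{eq:moments} for each. The first is $\lesssim_p\sqrt\alpha$ by \eqref{eq:BDG}. The second and third are $\lesssim_p1$ by \eqref{eq:energy} and \eqref{eq:visc}. The fourth is $\lesssim_p\sqrt\alpha\sum_lm_l\lesssim\mu\sqrt\alpha$ by \eqref{eq:B1} and H\"older's inequality. Hence $\|Z^{jk}\|_{p,-1}\lesssim_p\mu\alpha^{-1/2}$.

Directly from the definition, we also have $\|Z^{jk}\|_{p,0}\lesssim_p1$. By \eqref{eq:interp} and H\"older's inequality,
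\begin{equation}\label{eq:Z}
\|Z^{jk}\|_{p,-\sigma}\le\|Z^{jk}\|_{p,0}^{1-\sigma}\,\|Z^{jk}\|_{p,-1}^\sigma\lesssim_p\mu^\sigma\alpha^{-\sigma/2}.
\end{equation}

\subsection{Conclusion}
Suppose first that $h\ge1/\alpha$. In \eqref{eq:identity}, bound the first sum by \eqref{eq:BDG} and \eqref{eq:B4}, the second by \eqref{eq:B2} and \eqref{eq:Y}, and the third by \eqref{eq:B3} and \eqref{eq:Z}. Since $\sum_jm_j\le2\mu$, we get
\[
\|f_t-f_r\|_{p,-\beta}\lesssim_p\epsilon h^{1/2}+\mu\alpha^{-1/2}+\mu^{2+\sigma}\alpha^{-\sigma/2}\lesssim\rho\,h^{\sigma/4}.
\]
The last step uses $\alpha^{-1/2}\le\alpha^{-\sigma/2}\le\alpha^{-\sigma/4}h^{\sigma/4}$, together with $\mu\ge1$ and $\sigma\le\gamma$.

If instead $h<1/\alpha$, we estimate \eqref{eq:direct} directly by \eqref{eq:B1}, \eqref{eq:B3} and \eqref{eq:moments}:
\[
\|f_t-f_r\|_{p,-\beta}\lesssim_p(\mu\sqrt\alpha+\mu^2)\,h\lesssim\mu^2h^{\sigma/2}\le\mu^2\alpha^{-\sigma/4}h^{\sigma/4}\le\rho\,h^{\sigma/4}.
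\]
This proves Proposition~\ref{prop:f}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
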